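\documentclass{article}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}

\title{Saturation theorems for submonoids of supramenable and elementary amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Call a group saturated if, for each of its f.g.\@ subgroups $H$, the only submonoid that generates $H$ as a group and maps onto $H/H'$ is $H$. Nilpotent groups are saturated by a theorem of Shafrir and of Bodart, Ciobanu and Metcalfe. We prove that all groups of subexponential growth are saturated, and more generally all supramenable groups. We then determine exactly which elementary amenable groups and which linear groups are saturated. For solvable groups and for linear groups, the only obstruction is the affine group of the real line. Amenability together with the absence of free subsemigroups does not imply saturation.
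\end{abstract}

\section{Introduction}
Suppose that $a_1,\ldots,a_n$ generate a group $H$. Can every element of $H$ be written as a product of the $a_i$, with no inverses? For this to hold in $H$ it must hold in $H/H'$, where the question is one of linear programming. We study the groups in which this necessary condition is sufficient. We call a group $G$ \emph{saturated} if for every f.g.\@ subgroup $H\le G$ and every submonoid $M\subseteq H$,
\begin{equation}\tag{S}\label{S}
\gen{M}=H \ \text{ and }\ MH'=H\quad\Longrightarrow\quad M=H .
\end{equation}

\subsection{The saturation theorems}
Shafrir \cite[Theorem 2]{Sha24} proved that a submonoid $M$ of a f.g.\@ nilpotent group $G$ is a subgroup of finite index whenever $MG'$ is. The case where $M$ is a subgroup is classical, and given that case his theorem says precisely that nilpotent groups are saturated (see Corollary~\ref{cor:index}).

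We show that every supramenable group is saturated (Theorem~\ref{thm:supra}). This includes all groups of subexponential growth, and for those we also bound the length of the products (Theorem~\ref{thm:length}). For example, in a f.g.\@ group of subexponential growth with finite abelianization, every generating set generates the group as a monoid.

Our main result, Theorem~\ref{thm:main}, is a necessary and sufficient condition. A \emph{dilation} in $G$, of \emph{ratio} $\lambda\in[0,1)$, is a triple $(J,t,\psi)$, where $J\le G$, $t\in G$ and $\psi:J\to\R$ is a nonzero homomorphism, such that
$$t^{-1}Jt\subseteq J,\qquad \psi(t^{-1}xt)=\lambda\psi(x)\quad\text{for all }x\in J .$$
We prove that \emph{an elementary amenable group is saturated if and only if it has no dilation}. The same holds for every group having a saturated normal subgroup, such as a supramenable or torsion one, with elementary amenable quotient. It follows that a virtually solvable or linear group is saturated if and only if none of its subgroups maps onto one of the groups
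$$\Gamma_\lambda=\gen{x\mapsto x+1,\ x\mapsto\lambda x}\le \mathrm{Aff}(\R),\qquad 0<\lambda<1 .$$

One might hope that the criterion holds for all amenable groups, or that groups without free subsemigroups of rank two are saturated. In Section~\ref{sec:limits} we disprove both statements. There we also relax finite generation, to a condition that is necessary and sufficient for countable nilpotent groups. Section~\ref{sec:identity} gives the consequence for the Identity Problem.

\subsection{Related results}
The nilpotent theorem was found independently by Bodart, Ciobanu and Metcalfe \cite[Proposition 19]{BCM24}. They state it in terms of half-spaces and relate it to theorems of Rhemtulla and Conrad on left orders. Abels and Vinberg \cite{AV20} had proved the analogue for closed subsemigroups of simply connected nilpotent Lie groups. The strongest extension we know of is due to Bodart and Dong \cite[Section 5]{BD24}: $MG'=G$ implies $M=G$ when $G$ is nilpotent and $G'$ has finite Pr\"ufer rank. They use it to decide the Identity Problem in virtually solvable matrix groups over the algebraic numbers. Their saturation theorem is a case of Theorem~\ref{thm:infgen} below. Obstructions of affine type are familiar from the work of Lawson on subsemigroups of Lie groups \cite{Law87} and of Dong on metabelian groups \cite{Don23}.

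Several of our tools are borrowed. Producing a homomorphism from an invariant measure, as in Theorem~\ref{thm:supra}, is Plante's method for groups of subexponential growth acting on the line \cite{Pla75}. The exponential weight in Theorem~\ref{thm:length} goes back to Jenkins (see \cite[Lemma 30]{Mon17}), and Mathieu \cite{Mat06} sums over the translates of a relation to study centered random walks. Proposition~\ref{prop:stable} is a linear version of an argument of Milnor \cite{Mil68}.

\section{Notations}
We write $e$ for the identity and $G'$ for $[G,G]$. For $A\subseteq G$, the subgroup, subsemigroup and submonoid it generates are $\gen{A}$, $A^+$ and $A^*$. From now on ``generates'', without qualification, means as a group. A \emph{character} of $G$ is a homomorphism $\chi:G\to\R$, and a \emph{half-space} is a set $\{g\mid\chi(g)\ge0\}$ with $\chi\neq0$. We put $V(G)=(G/G')\otimes\R$, so that characters are the linear forms on $V(G)$.

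A group $G$ is \emph{supramenable} if for every nonempty $E\subseteq G$ there is a left-invariant finitely additive measure $\nu$, defined on all subsets of $G$ and with values in $[0,\infty]$, such that $\nu(E)=1$. This property passes to subgroups. Groups of subexponential growth have it \cite{Ros74}, and in particular so do f.g.\@ nilpotent groups.

By a result of Chou \cite[Section 2]{Cho80}, the \emph{elementary amenable} groups form the smallest class that contains the finite and the abelian groups and is closed under extensions and directed unions.

\section{A saturation theorem for supramenable groups}
We begin with a standard reformulation of the hypothesis of \eqref{S}.

\begin{Proposition}\label{prop:half}
Let $H$ be a f.g.\@ group and $M$ a submonoid generating $H$. Then $MH'=H$ if and only if $M$ lies in no half-space.
\end{Proposition}
\begin{proof}
If $MH'=H$, a character that is nonnegative on $M$ is nonnegative on $H$, so it is zero. Conversely, suppose that $M$ lies in no half-space. By compactness of the unit sphere of $\Hom(H,\R)$, the same is true of some finite $A\subseteq M$, which we enlarge so that it generates $H$. By linear programming duality (Stiemke's lemma), some combination of the elements of $A$ with strictly positive rational coefficients vanishes in $(H/H')\otimes\Q$. Clearing denominators and torsion, we get integers $w_a\ge1$ with $\prod_{a\in A}a^{w_a}\in H'$. Thus $a^{-1}\in A^*H'$ for all $a\in A$, and $A^*H'=H$.
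\end{proof}

So $H$ satisfies \eqref{S} exactly when each proper submonoid that generates $H$ lies in a half-space.

\begin{Theorem}\label{thm:supra}
Every supramenable group is saturated. In particular, every group whose f.g.\@ subgroups have subexponential growth is saturated.
\end{Theorem}
\begin{proof}
Let $H$ be f.g.\@ and supramenable, and let $M\ne H$ be a submonoid generating $H$. Choose a finite $A\subseteq M$ generating $H$, and put
$$E=\bigcup_{a\in A}(M\setminus aM).$$
Note that $mM\subseteq M$ for $m\in M$. If $E$ were empty, we would have $aM=M$ for all $a\in A$, and hence $M=HM=H$. So there is a left-invariant finitely additive measure $\nu$ on $H$ with $\nu(E)=1$.

The elements $h$ with $\nu(M\triangle hM)<\infty$ form a subgroup. It contains $A$, so it is $H$, and we may define
$$\chi(h)=\nu(M\setminus hM)-\nu(hM\setminus M)=\int(1_M-1_{hM})\,d\nu .$$
The integral is linear and left-invariant on the functions that take finitely many values and have support of finite measure. Hence the identity $1_M-1_{ghM}=(1_M-1_{gM})+(1_{gM}-1_{ghM})$ gives $\chi(gh)=\chi(g)+\chi(h)$. For $m\in M$ we have $\chi(m)=\nu(M\setminus mM)\ge0$, and $\sum_{a\in A}\chi(a)\ge\nu(E)=1$. Therefore $M$ lies in a half-space.
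\end{proof}

For subexponential growth there is a second proof, which is effective. If a finite set $A$ generates $H$, then $A^*H'=H$ if and only if some relation has positive exponent sum in every $a\in A$. Let $|x|$ denote word length with respect to $A\cup A^{-1}$.

\begin{Theorem}\label{thm:length}
Let $H$ be generated by a finite set $A$, and suppose that some relation of length $L$ has positive exponent sum in every $a\in A$. If
$$Z=\sum_{x\in H}\exp(-|x|/L^2)$$
is finite, then for every $a\in A$ the element $a^{-1}$ is a product of at most $6LZ$ elements of $A$.
\end{Theorem}
\begin{proof}
Let $d(x)$ be the least number of elements of $A$ whose product is $x$, with $d(x)=\infty$ for $x\notin A^*$. Fix an integer $k\ge1$ and set
$$f=\min(d,k),\qquad g_a(x)=1+f(x)-f(xa),\qquad \varphi(x)=\exp(-|x|/L^2).$$
Each $g_a$ is bounded and nonnegative, so $m_a=\sum_x\varphi(x)g_a(x)$ is finite and nonnegative.

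Write the relation as $a_1^{\sigma_1}\cdots a_L^{\sigma_L}$ with $a_j\in A$ and $\sigma_j=\pm1$. Let $p_j\in H$ be its prefix of length $j$. Since $p_L=e$, we have $|p_j|\le L/2$. Put $q_j=p_{j-1}$ if $\sigma_j=1$, and $q_j=p_j$ otherwise. Then $f(xp_{j-1})-f(xp_j)=\sigma_j(g_{a_j}(xq_j)-1)$, and summing over $j$ gives
$$\sum_{j=1}^L\sigma_j\,g_{a_j}(xq_j)=\sum_{j=1}^L\sigma_j\le L\qquad\text{for all }x\in H.$$
Multiply by $\varphi(x)$ and sum over $x$. With $\delta=1/(2L)$, the ratio $\varphi(x)/\varphi(xq_j)$ lies between $\exp(-\delta)$ and $\exp(\delta)$. So, if $a^{\pm1}$ occurs $n_a^\pm$ times in the relation,
$$\sum_{a\in A}\big(n_a^+\exp(-\delta)-n_a^-\exp(\delta)\big)m_a\le LZ .$$
The coefficient of $m_a$ is
$$(n_a^+-n_a^-)\cosh\delta-(n_a^++n_a^-)\sinh\delta\ \ge\ (1-L\tanh\delta)\cosh\delta\ \ge\ \tfrac12 .$$
Hence $m_a\le2LZ$. The term $x=a^{-1}$ alone gives $m_a\ge f(a^{-1})/3$. Thus $\min(d(a^{-1}),k)\le6LZ$ for every $k$.
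\end{proof}

If balls of radius $n\geq 1$ have at most $Cn^D$ elements, the bound is $O_{C,D}(L^{2D+1})$. The theorem also applies to groups of exponential growth, provided that the growth rate is less than $\exp(1/L^2)$.

\section{A saturation criterion for elementary amenable extensions}
Dilations are an obstruction in every group. Observe first that if $(J,t,\psi)$ is a dilation, then no power $t^s$ with $s\geq1$ lies in $J$. Otherwise conjugation by $t^s$ would preserve $\psi$, whereas it multiplies $\psi$ by $\lambda^s\neq1$. So the increasing union $\hat J=\bigcup_{n\ge0}t^nJt^{-n}$ satisfies
\begin{equation}\label{eq:split}
\gen{J,t}=\hat J\rtimes\gen{t},\qquad \gen{t}\simeq\Z .
\end{equation}

\begin{Proposition}\label{prop:obstruction}
A group with a dilation is not saturated.
\end{Proposition}
\begin{proof}
Choose $a\in J$ with $\psi(a)>0$ and a positive integer $k$ with $k>(k+1)\lambda$. Set
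$$b=a^k\,t^{-1}a^{-(k+1)}t,\qquad H=\gen{a,t},\qquad M=\{t,t^{-1},a,b\}^* .$$
Then $b\in J$ and $\psi(b)>0$. Clearly $M$ generates $H$, and $MH'=H$ because $b\in a^{-1}H'$.

If $a^{-1}\in M$, there is an equality $\big(\prod_j t^{i_j}c_jt^{-i_j}\big)t^s=e$, in which the product is nonempty and $c_j\in\{a,b\}$. By \eqref{eq:split}, $s=0$. After conjugating by a power of $t$ we may assume that $\max_j i_j=0$. All the factors then lie in $J$. The character $\psi$ is nonnegative on each of them and positive on those with $i_j=0$, a contradiction. So $M\ne H$.
\end{proof}

For the converse we pass through one normal subgroup at a time. The next proposition refines \cite[Proposition 2]{Sha24}.

\begin{Proposition}\label{prop:kernel}
Let $M$ be a submonoid generating a group $H$, let $N\triangleleft H$ satisfy $MN=H$, and put $P=M\cap N$.
\begin{enumerate}
\item[(a)] $P$ generates $N$. In particular, if $P$ is a group then $M=H$.
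\item[(b)] If a character $\chi$ of $N$ is nonnegative on $P$, then so is $x\mapsto\chi(hxh^{-1})$, for every $h\in H$.
\end{enumerate}
\end{Proposition}
\begin{proof}
For $m\in M$ choose $m'\in M\cap m^{-1}N$. For $p\in P$ we have
$$mpm^{-1}=(mpm')(mm')^{-1},\qquad m^{-1}pm=(m'm)^{-1}(m'pm),$$
and the four bracketed elements lie in $P$. So $\gen{P}$ is normal in $H$. Modulo $\gen{P}$, the element $m'$ is an inverse of $m$. The image of $M$ in $H/\gen{P}$ is therefore a group, and $H=M\gen{P}$. Intersecting with $N$ gives $N=P\gen{P}=\gen{P}$. If $P$ is a group, then $N\subseteq M$ and $H=MN=M$.

For (b), $0\le\chi(mp^km')=k\chi(mpm^{-1})+\chi(mm')$ for all $k\ge1$, so $\chi(mpm^{-1})\ge0$. This suffices, since $H=NM$ and conjugation by $N$ preserves $\chi$.
\end{proof}

\begin{Proposition}\label{prop:easy}
Let $K\triangleleft G$. Then $G$ is saturated in each of the following cases:
\begin{enumerate}
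\item[(a)] $K$ is a torsion group and $G/K$ is saturated;
\item[(b)] $K$ is saturated and $G/K$ is finite.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $H$ and $M$ satisfy the hypotheses of \eqref{S}, and put $N=H\cap K$ and $P=M\cap N$. In both cases $H/N$ satisfies \eqref{S}, so $MN=H$ and Proposition~\ref{prop:kernel} applies. In case (a), $P$ is a submonoid of a torsion group, hence a group, and $M=H$.

In case (b), $N$ is f.g.\@ and is generated by $P$. If $M\neq H$ then $P\ne N$, so some nonzero character $\chi$ of $N$ is nonnegative on $P$. Composing $\chi$ with the transfer $H\to N/N'$ gives a character $\theta$ of $H$ such that $\theta(x)=\sum_{h}\chi(hxh^{-1})$ for $x\in N$, where $h$ runs over a transversal of $N$. By Proposition~\ref{prop:kernel}(b), $\theta\ge\chi\ge0$ on $P$. As $\chi$ does not vanish on all of $P$, we get $\theta\ne0$. Each element of $M$ has a positive power in $P$, so $\theta\ge0$ on $M$. This contradicts $MH'=H$.
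\end{proof}

When $H/N\simeq\Z$, the kernel $N$ need not be f.g., and saturation of $N$ only provides characters of its f.g.\@ subgroups. Dilations of ratio $0$ are what can prevent these characters from extending to $N$.

\begin{Proposition}\label{prop:stable}
Let $H$ be a group with no dilation of ratio $0$, let $t\in H$, and let $B\subseteq H$ be finite. Put $B_i=t^iBt^{-i}$, $N_n=\gen{B_i\mid -n\le i\le n}$ and $N=\bigcup_nN_n$. Then the restriction map $\Hom(N,\R)\to\Hom(N_n,\R)$ is bijective for all large $n$.
\end{Proposition}
\begin{proof}
Let $J=\gen{B_i\mid i\le0}$. A nonzero character of $J$ vanishing on $t^{-1}Jt$ would give a dilation of ratio $0$. Hence $V(J)$ is spanned by the images of the $B_i$ with $i<0$. The functor $V$ commutes with direct limits and $B_0$ is finite. So there is $r$ such that, already in $V(\gen{B_{-r},\ldots,B_0})$, each element of $B_0$ is a linear combination of elements of $B_{-r},\ldots,B_{-1}$. The same argument applies to $t^{-1}$. After increasing $r$, each element of $B_0$ is also a linear combination of elements of $B_1,\ldots,B_r$ in $V(\gen{B_0,\ldots,B_r})$.

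Conjugating these two statements by $t^{n+1}$ and $t^{-n-1}$ respectively, we see that $V(N_n)\to V(N_{n+1})$ is onto for $n\ge r$. The spaces have finite dimension, so these maps are eventually isomorphisms. From then on $V(N_n)\to V(N)$ is an isomorphism, and we take duals.
\end{proof}

\begin{Proposition}\label{prop:cyclic}
If $K\triangleleft G$ is saturated, $G/K\simeq\Z$ and $G$ has no dilation, then $G$ is saturated.
\end{Proposition}
\begin{proof}
Let $H$ and $M$ satisfy the hypotheses of \eqref{S}, and suppose that $M\ne H$. Put $N=H\cap K$ and $P=M\cap N$. Since $K$ is saturated, $H\neq N$, so $H/N\simeq\Z$. Thus $H'\subseteq N$ and $MN=H$. By Proposition~\ref{prop:kernel}, $P$ generates $N$ and $P\ne N$.

Choose $t\in M$ whose image generates $H/N$, and $s\in M$ such that $u=ts\in P$. Choose a finite $B\subseteq P$ with $u\in B$ and $H=\gen{t,B}$. Define $N_n$ as in Proposition~\ref{prop:stable}. The union of these groups is the normal closure of $B$, which is $N$. Put $P_n=P\cap N_n$.

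We claim that $P_n$ generates $N_n$. Write $x_i=t^ixt^{-i}$. For $0\le i\le n$, the elements
$$t^is^i=u_{i-1}\cdots u_1u_0,\qquad s^it^i=u_{-1}u_{-2}\cdots u_{-i}$$
lie in $P_n$. For $b\in B$, so do $t^ibs^i=b_i(t^is^i)$ and $s^ibt^i=(s^it^i)b_{-i}$. Hence $b_i,b_{-i}\in\gen{P_n}$, which proves the claim.

For large $n$ we have $P_n\ne N_n$. As $K$ is saturated, $P_n$ then lies in a half-space of $N_n$. By Proposition~\ref{prop:stable}, $\Hom(N,\R)$ has finite dimension and the closed convex cones
$$C_n=\{\chi\in\Hom(N,\R)\mid\chi\ge0\text{ on }P_n\}$$
are nonzero. They decrease with $n$, so by compactness of the unit sphere their intersection $C$ is nonzero. This is the cone of characters that are nonnegative on $P$. Since $P$ generates $N$, we have $C\cap(-C)=\{0\}$.

By Proposition~\ref{prop:kernel}(b), the invertible linear map given by $(\tau\chi)(x)=\chi(t^{-1}xt)$ sends $C$ into $C$. Take a linear form $\ell$ that is positive on $C\setminus\{0\}$. Apply Brouwer's theorem to the map $\chi\mapsto\tau\chi/\ell(\tau\chi)$ of the compact convex set $C\cap\{\ell=1\}$. It gives $\psi\in C\setminus\{0\}$ and $\lambda>0$ with $\tau\psi=\lambda\psi$. If $\lambda<1$ then $(N,t,\psi)$ is a dilation, and if $\lambda>1$ then $(N,t^{-1},\psi)$ is one. So $\lambda=1$.

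It follows that $\psi$ extends to a character of $H=N\rtimes\gen{t}$, and hence vanishes on $H'$. But $MH'=H$ and $H'\subseteq N$ give $PH'=N$. So $\psi$ is nonnegative on all of $N$, and $\psi=0$, a contradiction.
\end{proof}

Together these propositions give the criterion.

\begin{Theorem}\label{thm:main}
Let $G$ be a group with a normal subgroup $K$ such that $G/K$ is elementary amenable. Assume that $K$ is saturated, which is the case if $K$ is supramenable modulo a normal torsion subgroup. Then $G$ is saturated if and only if $G$ has no dilation.
\end{Theorem}
\begin{proof}
The sufficient condition on $K$ comes from Theorem~\ref{thm:supra} and Proposition~\ref{prop:easy}(a). The ``only if'' part is Proposition~\ref{prop:obstruction}.

Let $\mathcal C$ be the class of groups $Q$ with the following property: whenever a group $G$ without dilations maps onto $Q$ with saturated kernel, $G$ is saturated. By Propositions~\ref{prop:easy}(b) and~\ref{prop:cyclic}, $\mathcal C$ contains the finite groups and $\Z$.

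Having no dilation passes to subgroups. Suppose that $Q_0\triangleleft Q$ and $Q/Q_0$ are in $\mathcal C$, and let $G\to Q$ be as above. The preimage of $Q_0$ is saturated, and it is the kernel of $G\to Q/Q_0$, so $G$ is saturated. Thus $\mathcal C$ is closed under extensions. If $Q$ is a directed union of subgroups $Q_i\in\mathcal C$, then each f.g.\@ subgroup of $G$ lies in the preimage of some $Q_i$, which is saturated. Thus $\mathcal C$ is closed under directed unions. Consequently $\mathcal C$ contains all abelian groups, and then all elementary amenable groups.
\end{proof}

\begin{Corollary}\label{cor:affine}
Let $G$ be virtually solvable, or linear over a field. Then $G$ is saturated if and only if no two-generated subgroup of $G$ maps onto $\Gamma_\lambda$ for any $0<\lambda<1$.
\end{Corollary}
\begin{proof}
Suppose that a subgroup of $G$, with any number of generators, maps onto $\Gamma_\lambda$. Let $J$ be the preimage of the group of translations, let $\psi$ be the amount of translation, and let $t$ be a preimage of $x\mapsto x/\lambda$. This is a dilation, so $G$ is not saturated.

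Conversely, suppose that $G$ is not saturated. We may assume that $G$ is f.g. By the Tits alternative \cite{Tit72}, a f.g.\@ linear group is virtually solvable or contains a free group of rank two, and the latter maps onto $\Gamma_{1/2}$. So we may assume that $G$ is virtually solvable. By Theorem~\ref{thm:main} it has a dilation $(J,t,\psi)$, of ratio $\lambda$ say.

If $\lambda>0$, extend $\psi$ to $\hat J$ by $\psi(y)=\lambda^{-n}\psi(t^{-n}yt^n)$ for large $n$, and rescale it so that $\psi(a)=1$ for some $a\in J$. By \eqref{eq:split}, sending $yt^n$ to $x\mapsto\lambda^{-n}x+\psi(y)$ defines a homomorphism $\gen{J,t}\to\mathrm{Aff}(\R)$. It maps $\gen{a,t}$ onto $\Gamma_\lambda$.

If $\lambda=0$, let $G_0\ge G_1\ge\cdots$ be the derived series of a solvable normal subgroup $G_0$ of finite index. Then $\psi$ is nonzero on $J\cap G_0$. Take the largest $i$ such that $\psi$ is nonzero on $J\cap G_i$, and take $a\in J\cap G_i$ with $\psi(a)\ne0$. The conjugates $a_j=t^jat^{-j}$ are linearly independent in the abelian group $G_i/G_{i+1}$. Indeed, a nontrivial dependence can be shifted to the form $y=\prod_{j\le0}a_j^{k_j}\in G_{i+1}$ with $k_0\ne0$. Then $y\in J\cap G_{i+1}$ and $\psi(y)=k_0\psi(a)\ne0$, against the choice of $i$. So the image of $\gen{a,t}$ in $G/G_{i+1}$ is $\Z\wr\Z$, which maps onto $\Gamma_{1/2}$.
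\end{proof}

We do not know whether dilations of ratio $0$ can be dispensed with in this way for all elementary amenable groups.

The next corollary has the form of the statements in \cite{Sha24}. Its hypotheses on subgroups are classical for f.g.\@ nilpotent groups \cite[Theorem 1]{Sha24}.

\begin{Corollary}\label{cor:index}
Let $G$ be f.g.\@ and saturated, and let $M\subseteq G$ be a submonoid.
\begin{enumerate}
\item[(a)] Suppose that $HG'=G$ implies $H=G$ for subgroups $H$. If $MG'=G$, then $M=G$.
\item[(b)] Suppose that $[G:HG']<\infty$ implies $[G:H]<\infty$ for subgroups $H$. If $MG'$ is a subgroup of finite index, then so is $M$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Put $H=\gen{M}$. In (a), $H=G$ and \eqref{S} applies. In (b), $H$ has finite index, so it is f.g. Let $d=\dim\Hom(G,\R)$. Some $d$ elements of $H$ generate a subgroup of finite index in $G/G'$, and hence one of finite index in $G$. So $\dim\Hom(H,\R)\le d$, and the injective restriction map $\Hom(G,\R)\to\Hom(H,\R)$ is onto. A character of $H$ that is nonnegative on $M$ therefore extends to a character of $G$ that is nonnegative on the group $MG'\supseteq H$, and so it is zero. Proposition~\ref{prop:half} and \eqref{S} give $M=H$.
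\end{proof}

\begin{Corollary}
The maximal proper submonoids of a f.g.\@ saturated group are exactly its maximal subgroups and its half-spaces.
\end{Corollary}
\begin{proof}
A proper submonoid lies in a half-space if it generates the group, and in a maximal subgroup otherwise. It remains to exclude strict inclusions among the listed submonoids. A half-space generates the group. Nested half-spaces are defined by positively proportional characters, so they are equal. A subgroup of $\{\chi\ge0\}$ lies in $\ker\chi$, and so it is not maximal, because the image of $\chi$ is isomorphic to $\Z^k$ with $k\ge1$.
\end{proof}

\section{The role of the hypotheses}\label{sec:limits}
Saturated groups may contain free subsemigroups of rank two. For example, $(\Z/2)\wr\Z$ is saturated by Proposition~\ref{prop:easy}(a). In the other direction, excluding such subsemigroups is not enough.

\begin{Proposition}\label{prop:wreath}
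If $Q$ is f.g.\@ and infinite, then $W=\Z\wr Q$ does not satisfy \eqref{S}. If $Q$ is the first Grigorchuk group, then $W$ is amenable, has no free subsemigroup of rank two, and has no dilation.
\end{Proposition}
\begin{proof}
Write $W=\Z[Q]\rtimes Q$, where $\Z[Q]$ has the basis $(\delta_x)_{x\in Q}$. Let $S$ be a finite generating set of $Q$, and set
$$a=\delta_e,\qquad b=\sum_{s\in S}\delta_s-(|S|+1)\delta_e,\qquad M=(Q\cup\{a,b\})^* .$$
Then $M$ generates $W$, and $MW'=W$ because $b$ is inverse to $a$ modulo $W'$. The elements of $M\cap\Z[Q]$ are the sums of $Q$-translates of $a$ and $b$. Suppose that $-a$ is such a sum. The set $X$ of those $x\in Q$ for which the translate $xb$ occurs in it is finite and nonempty. Since $Q$ is infinite, there are $x\in X$ and $s\in S$ with $xs\notin X$. The coefficient of $\delta_{xs}$ in the sum is then positive, a contradiction. So $M\neq W$.

The first Grigorchuk group is an infinite f.g.\@ torsion group of subexponential growth \cite{Gri84}. For this $Q$, the group $W$ is amenable, and for any $x,t\in W$ there is $k\ge1$ such that $x^k$ and $t^k$ commute. This excludes free subsemigroups of rank two. In a dilation it gives $k\psi(x)=\lambda^kk\psi(x)$ for $x\in J$, which forces $\psi=0$.
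\end{proof}

This group has an abelian normal subgroup whose quotient is both torsion and supramenable. So the order of the extension in Theorem~\ref{thm:main} cannot be reversed.

Supramenability is also the weakest possible hypothesis among those that pass from a group to every group admitting an injective Lipschitz map into it. Indeed, the free group of rank two is not saturated, and it admits such a map into $G$ exactly when $G$ is not supramenable \cite[Theorem 1.1]{KMR13}.

We turn to finite generation.

\begin{Theorem}\label{thm:infgen}
Let $G$ be a saturated group, and assume that some f.g.\@ subgroup $F\le G$ contains a positive power of each element of $G'$. If a submonoid $M$ generates $G$ and $MG'=G$, then $M=G$.
\end{Theorem}
\begin{proof}
The abelian group $F/(F\cap G')$ is finitely presented, so $F\cap G'$ is the normal closure in $F$ of a finite set. Writing the elements of this set as products of commutators, we find a f.g.\@ subgroup $F_1\supseteq F$ with $F\cap G'\subseteq F_1'$.

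Given $m\in M$, choose a finite $A_0\subseteq M$ with $m\in A_0$ and $F_1\subseteq\gen{A_0}$. For each $a\in A_0$ choose $a'\in M$ with $aa'\in G'$. Let $A$ consist of all these $a$ and $a'$, and let $H=\gen{A}$. A positive power of $aa'$ lies in $F\cap G'\subseteq H'$, so the inverses of $a$ and $a'$ lie in $A^*H'$. Hence $A^*H'=H$. By \eqref{S}, $m^{-1}\in H=A^*\subseteq M$. So $M$ is a group, and $M=G$.
\end{proof}

The Hirsch length of a nilpotent group is the supremum of the Hirsch lengths of its f.g.\@ subgroups. The ``if'' part of the next corollary is essentially the theorem of Bodart and Dong, who also observed that it fails for some nilpotent groups \cite[Remark 5.8]{BD24}.

\begin{Corollary}
Let $G$ be a countable nilpotent group. Then $MG'=G$ implies $M=G$ for all submonoids $M$ if and only if $G'$ has finite Hirsch length. The ``if'' part holds without countability.
\end{Corollary}
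\begin{proof}
Suppose that $G'$ has finite Hirsch length, attained by a f.g.\@ subgroup $F\le G'$. Then $F$ has finite index in $\gen{F,x}$ for every $x\in G'$. In any nilpotent group, $\gen{M}G'=G$ implies $\gen{M}=G$. So Theorems~\ref{thm:supra} and~\ref{thm:infgen} apply.

Now suppose that $G'$ has infinite Hirsch length, and write $G=\{g_1,g_2,\ldots\}$. We choose $x_n\in g_nG'$ inductively, putting $H_n=\gen{x_1,\ldots,x_n}$. In a nilpotent group, the elements with a positive power in $H_{n-1}$ form a subgroup, its isolator, which has the same Hirsch length as $H_{n-1}$ (see \cite{CMZ17}). The isolator does not contain $G'$, so it does not contain the coset $g_nG'$, and we take $x_n$ outside it. Then $H_{n-1}$ has infinite index in $H_n$, and so does $H_{n-1}H_n'$, by the classical theorem for subgroups \cite[Theorem 1]{Sha24}. Hence $H_n$ has a character that vanishes on $H_{n-1}$ and is positive at $x_n$. By considering the largest index that occurs, we see that no nonempty product of the $x_n$ equals $e$. Thus $M=\{x_1,x_2,\ldots\}^*$ is not a group, although $MG'=G$.
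\end{proof}

\section{The Identity Problem for saturated groups}\label{sec:identity}
Fix a f.g.\@ group $G$. The input is a finite list $A=(a_1,\ldots,a_n)$ of words representing elements of $G$. The Identity Problem asks whether $e\in A^+$, and the Group Problem asks whether $A^*$ is a group. In a saturated group the second problem is equivalent to a problem about subgroups only.

\begin{Theorem}
Let $G$ be f.g., recursively presented and saturated. The Group Problem in $G$ is decidable if and only if $\beta(A)=\dim\Hom(\gen{A},\R)$ is computable from $A$. In that case the Identity Problem is decidable too.
\end{Theorem}
\begin{proof}
Let $R\subseteq\Q^n$ be the span of the exponent sum vectors of the relations among the $a_i$. These vectors can be enumerated. The rational characters of $\gen{A}$, recorded by their values on $A$, form the space $R^\perp$. So $\dim R=n-\beta(A)$.

Suppose that $\beta$ is computable. We find $R$ by listing relations until the right dimension is reached, and then follow the algorithm of \cite[Section 4]{Sha24}. Linear programming decides whether $R^\perp$ contains a nonzero vector $v$ with nonnegative entries. If it does not, then $A^*$ lies in no half-space of $\gen{A}$, and it is a group by saturation. If it does, then $A^*$ is not a group, and no $a_i$ with $v_i>0$ occurs in a product of elements of $A$ equal to $e$. This decides the Group Problem. For the Identity Problem we delete these $a_i$ and repeat. We have $e\in A^+$ exactly when the process stops at a nonempty list.

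Conversely, suppose that the Group Problem is decidable. Regard a primitive vector $v\in\Z^n$ as a homomorphism from the free group of rank $n$ onto $\Z$. Euclid's algorithm, carried out by Nielsen moves, gives a free basis on which $v$ takes the values $1,0,\ldots,0$. Let $b_1,\ldots,b_n$ be its image in $\gen{A}$. Then $v\in R^\perp$ if and only if some character of $\gen{A}$ is positive at $b_1$ and vanishes on the other $b_i$. By saturation, this holds if and only if $\{b_1,b_2^{\pm1},\ldots,b_n^{\pm1}\}^*$ is not a group. So we can enumerate spanning sets of both $R$ and $R^\perp$. We stop when the dimensions found add up to $n$, and then $\beta(A)$ is known.
\end{proof}

\end{document}
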